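\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\diam{\operatorname{diam}}
\def\card{\operatorname{card}}
\def\area{\operatorname{area}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\Speiser{\mathcal{S}}
\def\B{\mathcal{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\begin{document}
\title{Staircase domains and the dimension of escaping sets in the Speiser class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergweiler and Cui proved that the Bergweiler--Kotus bound for the Hausdorff
dimension of the escaping set is attained by meromorphic functions with three
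singular values, for every order and every multiplicity of the poles. We give a
short proof. The examples arise from an elliptic function and the Riemann map
of a staircase domain, and the lower bound for the dimension is obtained by
counting lattice points.
\end{abstract}

\section{Introduction and main results}\label{intro}

The escaping set $I(f)$ of a transcendental meromorphic function $f$ is the set
of those $z\in\C$ whose iterates $f^n(z)$ are all defined and tend to~$\infty$.
We are concerned with the relation between its Hausdorff dimension $\dim I(f)$
and the order
\[
\rho(f)=\limsup_{r\to\infty}\frac{\log T(r,f)}{\log r},
\]
where $T(r,f)$ denotes the Nevanlinna characteristic~\cite{GO}.

By a singular value of $f$ we mean a critical or asymptotic value in
$\C\cup\{\infty\}$. If the finite singular values form a bounded set, then $f$
belongs to the Eremenko--Lyubich class~$\B$. If there are only finitely many,
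then $f$ belongs to the Speiser class~$\Speiser$. The functions with exactly
$q$ singular values form the class~$\Speiser_q$.

For entire functions of finite order in $\B$ the escaping set always has
dimension~$2$, by work of Bara\'nski~\cite{Bar} and Schubert~\cite{Sch}. In
contrast, Bergweiler and Kotus~\cite[Theorem~1.1]{BK} obtained the following
bound.

\begin{theorema}\label{thma}
Let $f\in\B$ have finite order and let $M\in\N$. If $\infty$ is not an
asymptotic value of $f$ and only finitely many poles have multiplicity greater
than~$M$, then
\[
\dim I(f)\leq\frac{2M\rho(f)}{2+M\rho(f)}.
\]
\end{theorema}

They also showed that the bound is sharp in~$\B$. Aspenberg and
Cui~\cite{AC1,AC2} used quasiconformal surgery to find functions in $\Speiser$
with any prescribed value of $\dim I(f)$; for entire functions see Fu and
Su~\cite{FS}. Bergweiler and Cui~\cite[Theorem~1.1]{BC} proved that the bound
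is sharp even in~$\Speiser_3$. Our purpose is to give a simpler proof of their
theorem, which reads as follows.

\begin{theorem}\label{thm1}
For every $M\in\N$ and every $\rho\in[0,\infty)$, the class $\Speiser_3$
contains a function $f$ with $\rho(f)=\rho$ whose poles all have
multiplicity~$M$ and which satisfies
\[
\dim I(f)=\frac{2M\rho}{2+M\rho}.
\]
\end{theorem}

A few more lines give their result for infinite order~\cite[Theorem~1.2]{BC}.

\begin{theorem}\label{thm2}
For every $M\in\N$, the class $\Speiser_3$ contains a function $f$ with
$\rho(f)=\infty$ and $\dim I(f)=2$ whose poles all have multiplicity~$M$.
\end{theorem}

In particular, $\dim I(f)$ takes every value in $[0,2]$ on~$\Speiser_3$. The
result of~\cite{BC} on Julia sets is not considered here.

The proof of Theorem~\ref{thm1} in~\cite{BC}, the only one we know of, composes
an elliptic function with the arcsine and with an entire function obtained from
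a comb domain by the MacLane--Vinberg method. The order is found from
Warschawski's theorem on angular derivatives, a Phragm\'en--Lindel\"of argument
and results on the growth of composite functions. Asymptotic values are
excluded by Wiman's theorem, and the dimension is computed with the formula of
Mayer and Urba\'nski~\cite{MU}.

We need none of these results. We approximate a sector by a union of lattice
squares and apply the elliptic function directly to the Riemann map of this
union. The Schwarz lemma and the Poisson formula give the required estimates
for this map. In the coordinate which it provides, the inverse branches of $f$
that we use are translates of a single function, and so the dimension can be
bounded below by a direct count. Finally, only an upper bound for the order has
to be proved, since Theorem~\ref{thma} then forces equality for both the order
and the dimension. Apart from Theorem~\ref{thma}, which also supplies the upper
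bound in~\cite{BC}, we use only textbook results.

Several ingredients are borrowed. From~\cite{BC} we take the elliptic function
of Section~\ref{elliptic}, the idea of using a domain close to a sector, the
substitution $z\mapsto z^N$ and the example for Theorem~\ref{thm2}. Combining a
Riemann map with Schwarz reflection is also the principle behind the
MacLane--Vinberg method. For a half-strip our construction gives slowly growing
functions of a well-known type; see~\cite{BaKa,Er04}. Merenkov~\cite{Mer}
doubled a surface made of squares to obtain rapidly growing functions
in~$\Speiser_3$. For the analogous construction with the modular function, used
for a different purpose, see~\cite{HZ,Er26}. The lower bound for the dimension
is a mass distribution argument in the spirit of Good's work on continued
fractions~\cite{Good}. For related estimates for elliptic functions see Kotus
and Urba\'nski~\cite{KU} and Ga{\l}\c{a}zka and Kotus~\cite{GK}.

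\section{Preliminary results}\label{prelim}

Throughout, $M\in\N$ is fixed, $\HH=\{z\colon\re z>0\}$, and $D(a,r)$ is the
open disk with center $a$ and radius~$r$. Powers and logarithms in $\HH$ are
principal branches. Multiple poles count as critical points.

\subsection{An elliptic function}\label{elliptic}

Let $\wp$ be the Weierstrass function of the lattice $\Lambda:=2\Z+2i\Z$. We
recall that $\wp$ is real or infinite on the lines $\re w=k$ and $\im w=k$,
$k\in\Z$, that its critical points are the points of $\Z+i\Z$, and that
$\wp(1+i)=0$ and $\wp(i)=-\wp(1)\neq0$. Hence
\[
G:=\wp^2/\wp(1)^2
\]
is real or infinite on the same lines and has the same critical points. Its
critical values are $G(1+i)=0$, $G(1)=G(i)=1$ and $G(0)=\infty$. We note the
following property.
\begin{itemize}
\item[$(*)$] If $\sigma\colon[0,\infty)\to\C$ is a curve and $G(\sigma(t))$ has
only finitely many limit points on the sphere as $t\to\infty$, then $\sigma(t)$
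has a finite limit.
\end{itemize}
Indeed, the preimage of these limit points under $G$ is finite
modulo~$\Lambda$. As $\C/\Lambda$ is compact, the distance from $\sigma(t)$ to
this preimage tends to~$0$. By continuity, $\sigma(t)$ tends to one of its
points.

To obtain poles of multiplicity $M$ we use the rational function
\[
Q(\zeta):=\frac{1}{(1+b\zeta)^M},\qquad\text{where}\quad
b:=\begin{cases}1&\text{if }M=1,\\ e^{2\pi i/M}-1&\text{if }M\geq2.\end{cases}
\]

\begin{lemma}\label{lemQ}
Let $F$ be a transcendental meromorphic function which has no finite asymptotic
value and whose set of critical values is $\{0,1,\infty\}$. Then
$f:=Q\circ F\in\Speiser_3$. Moreover, $f$ has poles, all of multiplicity~$M$,
and $\infty$ is not an asymptotic value of~$f$.
\end{lemma}

\begin{proof}
The only pole of $Q$ is $-1/b$. This is not a singular value of~$F$, so $F$
takes this value, and only simply. The claim about the poles follows. If $M=1$,
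the critical values of $f$ are $Q(\infty)=0$, $Q(0)=1$ and $Q(1)=1/2$. If
$M\geq2$, then $Q(0)=Q(1)=1$, $Q(\infty)=0$ and the critical values of $Q$ are
$0$ and~$\infty$, so those of $f$ are $0$, $1$ and~$\infty$.

Suppose that $f\to a$ along a curve tending to~$\infty$. The limit points of
$F$ along this curve form a connected subset of the finite set $Q^{-1}(a)$.
Thus $F$ has a limit, which must be~$\infty$. Hence $a=0$.
\end{proof}

By $(*)$ the lemma applies to $F=G$. So the elliptic function
\[
H:=Q\circ G
\]
has a pole $p$ of multiplicity~$M$.

\subsection{A lower bound for the dimension}\label{dimension}

\begin{lemma}\label{lemdim}
Let $V=\{w\colon|\arg(w-1)|<\theta\}$, where $0<\theta\leq\pi/2$, and let
$\Psi\colon V\to\HH$ be univalent, with $\Psi(w)\to\infty$ as $w\to\infty$.
Suppose that there are $s>1$ and $c>0$ such that
\begin{equation}\label{hyp}
\frac{|\Psi'(x)|}{|\Psi(x)|^{1+1/M}}\geq\frac{c}{x^s}
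\quad\text{for all large real }x.
\end{equation}
If $f$ is meromorphic in $\C$ and $f\circ\Psi=H$ in~$V$, then
$\dim I(f)\geq2/s$.
\end{lemma}

\begin{proof}
Since $p$ is a pole of multiplicity~$M$, there is a univalent function $\chi$
in a disk around $0$ such that $\chi(0)=p$ and $H(\chi(\zeta))=\zeta^{-M}$.
Shrinking the disk, we may assume that $|\chi-p|<1/2$ and that $|\chi'|$ is
bounded away from~$0$. The function
\[
h(w):=\chi\bigl(\Psi(w)^{-1/M}\bigr)
\]
is defined and univalent in the part of $V$ outside some large disk, and
$H\circ h=\Psi$ there. By~\eqref{hyp} we have $|h'(x)|\geq c_1x^{-s}$ for
large~$x$. Here and below the $c_j$ are positive constants.

Fix $\varepsilon$ with $0<2\varepsilon<\sin\theta$ and let $D_n$ be the closure
of $D(2^n,\varepsilon2^n)$. For large $n$ the function $h$ is univalent in the
concentric disk of twice the radius. The Koebe distortion
theorem~\cite[Section~1.3]{Pom} shows that on $D_n$ the moduli of the
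difference quotients of $h$ are at least an absolute constant
times~$|h'(2^n)|$. Thus
\begin{equation}\label{koebe}
|h(w)-h(w')|\geq\lambda_n|w-w'|\quad\text{for }w,w'\in D_n,
\qquad\text{where }\lambda_n:=c_22^{-sn}.
\end{equation}
Let $P_n$ be the set of all $\omega\in\Lambda$ with
$D(p+\omega,1/2)\subset D_n$. Then $\card P_n\geq c_34^n$ for large~$n$. Given
$t\in(0,2/s)$, we can therefore choose $m$ such that for all $n\geq m$ we
have~\eqref{koebe}, $\lambda_n\leq1/2$ and
\begin{equation}\label{count}
\frac{1}{\card P_n}\leq\lambda_{n+1}^t.
\end{equation}

Let $\Sigma:=\prod_{n\geq m}P_n$ and $(\omega_n)\in\Sigma$. Since $\omega_n+h$
maps $D_{n+1}$ into~$D_n$, there are points $w_n\in D_n$ with
\begin{equation}\label{orbit}
w_n=\omega_n+h(w_{n+1})\quad\text{for all }n\geq m.
\end{equation}
To find them, solve~\eqref{orbit} backwards from $w_k=2^k$ and pass to a
diagonal subsequence as $k\to\infty$. We fix one such sequence $(w_n)$ for each
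element of $\Sigma$ and denote by $X$ the set of the initial points~$w_m$. As
\[
f(\Psi(w_n))=H(w_n)=H(h(w_{n+1}))=\Psi(w_{n+1})
\]
and $\Psi(w_n)\to\infty$, we have $\Psi(X)\subset I(f)$. Conformal maps
preserve Hausdorff dimension, so it suffices to prove that $\dim X\geq t$.

Suppose that $(\omega_k),(\omega_k')\in\Sigma$ first differ at the index~$n$.
Then $|\omega_n-\omega_n'|\geq2$, and since $|h-p|<1/2$, the corresponding
points satisfy $|w_n-w_n'|\geq1$. Now~\eqref{koebe} and~\eqref{orbit} give
\begin{equation}\label{sep}
|w_m-w_m'|\geq\delta_n:=\prod_{k=m+1}^n\lambda_k.
\end{equation}
The numbers $\delta_n$ decrease from $\delta_m=1$ to~$0$.

We equip $\Sigma$ with the product of the uniform probability measures on
the~$P_n$. Let $E$ be a disk of diameter less than $1$ and choose $n$ with
$\delta_{n+1}\leq\diam E<\delta_n$. By~\eqref{sep}, all sequences for which
$w_m\in E$ have the same entries $\omega_m,\dots,\omega_n$. By~\eqref{count},
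they lie in a cylinder set of measure
\[
\prod_{k=m}^n\frac{1}{\card P_k}\leq\delta_{n+1}^t\leq(\diam E)^t.
\]
If countably many such disks $E_j$ cover~$X$, then the corresponding cylinder
sets cover~$\Sigma$, so that $\sum_j(\diam E_j)^t\geq1$. Hence $\dim X\geq t$.
\end{proof}

\subsection{Conformal mappings of staircase domains}\label{staircase}

Let $0\leq\alpha<1$ and $\tau:=\tan(\alpha\pi/2)$, and put
\[
\Omega:=\bigcup_{n=0}^\infty
\bigl\{x+iy\colon x>n,\ |y|<\lceil\tau n\rceil+2\bigr\}.
\]
Then
\begin{equation}\label{incl}
\{x+iy\colon|y|<\tau(x-1)\}\subset\Omega\subset
\{x+iy\colon x>0,\ |y|<\tau x+3\}.
\end{equation}
The boundary of $\Omega$ consists of two staircases from $0$ to~$\infty$ which
are symmetric to each other with respect to~$\R$. They are made of horizontal
and vertical segments with endpoints in $\Z+i\Z$, and along each staircase the
real part is non-decreasing.

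Let $\varphi\colon\HH\to\Omega$ be the conformal map with $\varphi(1)=1$ and
$\varphi'(1)>0$, and let $\psi:=\varphi^{-1}$. Since $\Omega$ is a Jordan
domain on the sphere, $\varphi$ extends to a homeomorphism of the closures by
Carath\'eodory's theorem~\cite[Theorem~2.6]{Pom}. By symmetry,
$\varphi(\overline z)=\overline{\varphi(z)}$, and $\varphi$ maps $(0,\infty)$
increasingly onto itself. In particular, $\varphi(0)=0$ and
$\varphi(\infty)=\infty$.

\begin{lemma}\label{lemaxis}
If $\alpha>0$, then there exists $C>0$ such that
\[
\frac{\psi'(x)}{\psi(x)}\sim\frac{1}{\alpha x}
\quad\text{and}\quad\psi(x)\sim Cx^{1/\alpha}\quad\text{as }x\to+\infty.
\]
\end{lemma}

\begin{proof}
We normalize the hyperbolic metric to have density $1/\re z$ in~$\HH$. Its
density in $\Omega$ at a point $x>0$ is then $\psi'(x)/\psi(x)$. For $a\in\R$,
the function $(w-a)^{1/\alpha}$ maps the sector
$W_a:=\{w\colon|\arg(w-a)|<\alpha\pi/2\}$ conformally onto~$\HH$, so the
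density in $W_a$ at $x>a$ is $1/(\alpha(x-a))$. By~\eqref{incl} we have
$W_1\subset\Omega\subset W_{-3/\tau}$, and the Schwarz lemma yields
\[
\frac{1}{\alpha(x+3/\tau)}\leq\frac{\psi'(x)}{\psi(x)}
\leq\frac{1}{\alpha(x-1)}\quad\text{for }x>1.
\]
Thus $\psi'(x)/\psi(x)=1/(\alpha x)+O(1/x^2)$, and integration completes the
proof.
\end{proof}

\begin{lemma}\label{lemarea}
For $0\leq\alpha<1$ the set $\Omega_r:=\varphi(\HH\cap D(0,r))$ satisfies
\[
\area\Omega_r=O\bigl(r^{2\alpha}(\log r)^2\bigr)\quad\text{as }r\to\infty.
\]
\end{lemma}

\begin{proof}
The function $u:=\re\varphi$ is positive and harmonic in $\HH$ and continuous
up to the imaginary axis. With $U(t):=u(it)$ and some $\beta\geq0$ it therefore
has the Poisson representation~\cite[Chapter~I, Section~3]{Gar}
\[
u(x+iy)=\beta x+\frac1\pi\int_{-\infty}^\infty\frac{U(y+xt)}{1+t^2}\,dt.
\]
By the shape of $\partial\Omega$, the function $U$ is even, non-negative and
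non-decreasing on $[0,\infty)$. Since $1+(1+t)^2\leq3(1+t^2)$, we obtain for
$z\in\HH\cap D(0,r)$ that
\begin{align*}
u(z)&\leq\beta r+\frac2\pi\int_0^\infty\frac{U(r(1+t))}{1+t^2}\,dt\\
&\leq\beta r+\frac6\pi\int_1^\infty\frac{U(rt)}{1+t^2}\,dt
\leq3u(r)=3\varphi(r).
\end{align*}
In view of~\eqref{incl} this gives $\area\Omega_r=O(\varphi(r)^2)$. If
$\alpha>0$, then $\varphi(r)=O(r^\alpha)$ by Lemma~\ref{lemaxis}. If
$\alpha=0$, then $\Omega$ is a half-strip,
$\psi(w)=\sinh(\pi w/4)/\sinh(\pi/4)$ and $\varphi(r)=O(\log r)$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof1}

Choose an integer $N>\rho/2$, put $\alpha:=\rho/(2N)$, and let $\Omega$,
$\varphi$ and $\psi$ be as in Section~\ref{staircase}. As $G$ is real or
infinite on $\partial\Omega$, the Schwarz reflection principle extends
$G\circ\varphi$ to a function $g$ meromorphic in~$\C$, with
$g(-\overline z)=\overline{g(z)}$. It is transcendental because $\Omega$
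contains infinitely many poles of~$G$. We show that
\[
f(z):=Q\bigl(g(z^N)\bigr)
\]
has the required properties.

We begin with the singular values. Suppose that $\re z_0\geq0$ and
$g(z_0)\notin\{0,1,\infty\}$. Then $\varphi(z_0)\notin\Z+i\Z$, so
$\varphi(z_0)$ is neither a corner of $\Omega$ nor a critical point of~$G$.
Hence $\varphi$ is univalent near~$z_0$, after reflection in a side of $\Omega$
if $\re z_0=0$, and $z_0$ is not a critical point of~$g$. By symmetry, all
critical values of $g$ lie in $\{0,1,\infty\}$. All three occur, since $\Omega$
contains $1+i$, $1$ and~$2$.

Suppose next that $g\to a$ along a curve $\gamma$ tending to~$\infty$. Then the
curve $\sigma:=\varphi(|\re\gamma|+i\im\gamma)$ also tends to~$\infty$, and $G$
has no limit points other than $a$ and $\overline a$ along~$\sigma$. This
contradicts~$(*)$. So $g$ has no asymptotic value.

Since $g(0)=G(0)=\infty$, the function $F(z):=g(z^N)$ likewise has the critical
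values $0$, $1$, $\infty$ and no asymptotic value. By Lemma~\ref{lemQ} we have
$f\in\Speiser_3$, all poles of $f$ have multiplicity~$M$, and $\infty$ is not
an asymptotic value of~$f$.

We turn to the order. The spherical derivative $G^\#=|G'|/(1+|G|^2)$ is bounded
by periodicity. By symmetry, a change of variables and Lemma~\ref{lemarea},
\[
A(r):=\frac1\pi\iint_{D(0,r)}(g^\#)^2\,dx\,dy
=\frac2\pi\iint_{\Omega_r}(G^\#)^2\,dx\,dy
=O\bigl(r^{2\alpha}(\log r)^2\bigr).
\]
The Ahlfors--Shimizu formula $T(r,g)=\int_0^rA(t)\,dt/t+O(1)$,
see~\cite[Chapter~1]{GO}, shows that $\rho(g)\leq2\alpha$. As
$T(r,f)=M\,T(r^N,g)+O(1)$, we obtain
\begin{equation}\label{order}
\rho(f)\leq2\alpha N=\rho.
\end{equation}
For $\rho=0$ the conclusion now follows from Theorem~\ref{thma}.

Let $\rho>0$. The function $\Psi:=\psi^{1/N}$ maps the sector
$W_1\subset\Omega$ univalently into~$\HH$, tends to $\infty$ as $w\to\infty$,
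and satisfies $f\circ\Psi=Q\circ g\circ\psi=H$. By Lemma~\ref{lemaxis} there is
$c>0$ such that
\[
\frac{\Psi'(x)}{\Psi(x)^{1+1/M}}
=\frac{\psi'(x)}{N\psi(x)}\,\psi(x)^{-1/(MN)}
\geq\frac{c}{x^{1+1/(\alpha MN)}}
\]
for large~$x$. So Lemma~\ref{lemdim} applies with $s=1+2/(M\rho)$. Together
with Theorem~\ref{thma} and~\eqref{order} it gives
\[
\frac{2M\rho}{2+M\rho}\leq\dim I(f)
\leq\frac{2M\rho(f)}{2+M\rho(f)}\leq\frac{2M\rho}{2+M\rho}.
\]
Thus equality holds throughout. Since $x\mapsto2Mx/(2+Mx)$ is strictly
increasing, we also have $\rho(f)=\rho$.\qed

\section{Proof of Theorem~\ref{thm2}}\label{proof2}

The function $F(z):=G(e^z)$ has the critical values $0$, $1$ and~$\infty$. If
$F\to a$ along a curve $\gamma$ tending to~$\infty$, then $e^\gamma$ has a
finite limit by~$(*)$. This limit is~$0$, for otherwise $\gamma$ would have a
finite limit as well. Hence $a=G(0)=\infty$. So Lemma~\ref{lemQ} applies to
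$f(z):=Q(F(z))=H(e^z)$.

The function $\Psi(w):=\log w$ in $\{w\colon\re w>1\}$ satisfies the hypotheses
of Lemma~\ref{lemdim} for every $s>1$, since the left side of~\eqref{hyp}
equals $1/(x(\log x)^{1+1/M})$. Therefore $\dim I(f)=2$. By Theorem~\ref{thma},
the order of $f$ cannot be finite.\qed

\end{document}
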